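\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\kk}{\Bbbk}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathscr{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\head}{\mathsf{h}}
\newcommand{\tail}{\mathsf{t}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
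\DeclareMathOperator{\Ord}{Ord}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\colim}{colim}

\title{Cellular resolutions of toric noncommutative crepant resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Craw and Quintero V\'elez described the minimal bimodule resolutions of abelian skew group algebras and of dimer model algebras by cells in a real torus. We extend their theorem to toric noncommutative crepant resolutions of any dimension $n\geq 4$. In positive characteristic, the minimal resolution is always supported on a CW decomposition of the $n$-torus. In characteristic zero the same holds whenever the Betti numbers are independent of the field. This condition is automatic for $n=4$. For collections that give a noncommutative crepant resolution over every field, it is necessary, and it is automatic for $n\leq 6$. For consistent fourfolds we obtain a regular, self-dual decomposition of the four-torus.
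\end{abstract}

\maketitle

\section{Introduction}

A cellular resolution in the sense of Bayer--Sturmfels~\cite{BS} is obtained from the chain complex of a cell complex by weighting its incidence numbers with monomials. Craw--Quintero V\'elez~\cite[Theorem~1.2]{CQV} found a bimodule version of this construction for abelian skew group algebras and for algebraically consistent dimer model algebras. In both cases, cells in a real torus describe the minimal resolution. They treated one further example, in dimension four, by direct computation, and conjectured that such a description exists for every consistent toric algebra whose global dimension equals the dimension of its centre~\cite[Conjecture~6.4]{CQV}. All of their examples of cellular resolutions are toric noncommutative crepant resolutions. This paper treats that whole class.

We begin with the setting. Let $X=\Spec R$ be a Gorenstein affine toric variety of dimension $n$ over a field $\kk$, with character lattice $M$ and Cox ring $\kk[x_1,\dots,x_d]$. A finite collection $\EE$ of distinct rank one reflexive sheaves on $X$ defines the \emph{toric algebra} $A=\End_R(\bigoplus_{E\in\EE}E)$, with quiver of sections $Q$. It is a \emph{toric noncommutative crepant resolution} (toric NCCR) if it has finite global dimension and is a maximal Cohen--Macaulay $R$-module~\cite{VdB}.

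Let $\Delta$ be a CW complex with fundamental group $M$, such as a decomposition of the torus $\TT^n=(M\otimes\RR)/M$. Assign equivariantly to each cell $\eta$ of the universal cover a tail and a head $\tail(\eta)\leq\head(\eta)$, which are vertices of the covering quiver $\widetilde Q\subset\RR^d$. Write $\varepsilon(\eta,\eta')\in\kk$ for the incidence numbers. We say that $\Delta$ \emph{supports} the minimal resolution of $A$ if, for some such assignment, the bimodules and maps
\begin{equation}\label{eqn:complex}
\begin{split}
P_k&=\bigoplus_{\eta\in\Delta_k}Ae_{\head(\eta)}\otimes[\eta]\otimes e_{\tail(\eta)}A,\\
d(1\otimes[\eta]\otimes1)&=\sum_{\varepsilon(\eta,\eta')\neq0}\varepsilon(\eta,\eta')\,x^{\head(\eta)-\head(\eta')}\otimes[\eta']\otimes x^{\tail(\eta')-\tail(\eta)}
\end{split}
\end{equation}
form the minimal projective $(A,A)$-bimodule resolution of $A$. In particular, the exponents must be nonnegative. The two monomials are the left- and right-derivatives of~\cite{CQV}, and this notion of support is the analogue of that in Peeva--Velasco~\cite{PV}.

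The algebra $A$ is defined over $\ZZ$, so we may vary the field. Call $\EE$ \emph{torsion-free} if the graded Betti numbers of the bimodule $A$ do not depend on the field.

\begin{theorem}\label{thm:main}
Let $A$ be a toric NCCR of dimension $n\geq4$ over $\kk$, defined by a collection $\EE$.
\begin{enumerate}
\item[(i)] If $\kk$ has positive characteristic, then the minimal resolution of $A$ is supported on a CW decomposition of $\TT^n$ whose $1$-skeleton is $Q$.
\item[(ii)] If $\EE$ is torsion-free, then a single such decomposition supports the minimal resolution over every field. If $n=4$, then $\EE$ is torsion-free.
\item[(iii)] Suppose that $\EE$ defines an NCCR over every field. If $n\leq6$, then $\EE$ is torsion-free. For any $n$, the minimal resolution in characteristic zero is supported on a CW complex homotopy equivalent to $\TT^n$ if and only if $\EE$ is torsion-free.
\end{enumerate}
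\end{theorem}

No consistency or Koszul hypothesis is required. Example~\ref{exa:torsion} shows that (i) is false in characteristic zero, so the hypothesis in (ii) cannot be removed. For consistent fourfolds we can say more: the cells are embedded balls, the coefficients form an incidence function, and the duality observed in~\cite[Proposition~6.2]{CQV} always holds.

\begin{theorem}\label{thm:four}
Let $A$ be a consistent toric NCCR of dimension four. The minimal resolution of $A$ is supported on a decomposition $\Delta$ of $\TT^4$ whose universal cover is a regular cell complex. A cell $\eta'$ of the cover is a face of $\eta$ if and only if $\tail(\eta)\leq\tail(\eta')\leq\head(\eta')\leq\head(\eta)$. Moreover, $\Delta$ admits an inclusion-reversing involution that exchanges heads with tails, and sends a $k$-cell with monomial $x^{\head(\eta)-\tail(\eta)}$ to a $(4-k)$-cell with monomial $x_1\cdots x_d/x^{\head(\eta)-\tail(\eta)}$.
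\end{theorem}

In dimension three, every toric NCCR arises from a consistent dimer model by a theorem of Bocklandt (see~\cite[\S3]{Bocklandt}), so that case is covered by~\cite{CQV}. In higher dimension, Tomonaga~\cite{Tomonaga} constructs the quiver on a torus when the class group has rank one, and related structures for fourfolds appear in physics as brane brick models~\cite{FLS}. Favero--Huang~\cite{FH} construct cellular bimodule resolutions for homotopy path algebras of acyclic quivers. They obtain minimal ones under a shellability hypothesis, and note that torsion obstructs minimality over $\ZZ$. For the Bondal--Thomsen collection, Hanlon--Hicks--Lazarev~\cite{HHL} give resolutions on a real torus that are usually not minimal. Favero--Sapronov~\cite{FS} and Han~\cite{Han} describe the corresponding minimal resolutions by the homology of strata. Theorem~\ref{thm:main} provides minimality and a cell decomposition of the torus at the same time.

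Our results do not amount to the conjecture of~\cite{CQV} in its literal form. That conjecture includes algebras that are not Cohen--Macaulay, and it prescribes the position of the quiver by an orthogonal projection, which we do not do. In addition, for the decompositions in Theorem~\ref{thm:main} we do not claim that the incidence numbers lie in $\{0,\pm1\}$, or that the labels respect face relations other than those appearing in~\eqref{eqn:complex}.

\medskip

The paper is organised as follows. Section~\ref{sec:labelled} shows that the minimal resolution of any toric algebra is supported on some CW complex. Section~\ref{sec:duality} uses Calabi--Yau duality to split off from its chain complex the cubical complex that resolves a skew group algebra. Section~\ref{sec:torus} then realises this chain complex on $\TT^n$ by sliding handles. Section~\ref{sec:four} treats fourfolds, completing the proofs of both theorems.

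\medskip
\noindent\textbf{Conventions.} Toric varieties are normal and have a torus-fixed point. The letter $K$ denotes a field or $\ZZ$, and $\Lambda=K[M]$. The order complex of a poset $U$ is $\Ord(U)$, and topological statements about $U$ refer to $\Ord(U)$. The empty set has reduced homology of rank one in degree $-1$. Resolutions of $A$ are $\ZZ^d$-graded.

\section{Cellular resolutions for toric algebras}\label{sec:labelled}

This section translates bimodule resolutions into chain complexes labelled by intervals of a poset, and builds a CW complex that supports the minimal one. Here $X$ need not be Gorenstein and $\EE$ is arbitrary.

\subsection{Labelled complexes}
Consider the exact sequence $0\to M\to\ZZ^d\xrightarrow{\deg}\Cl(X)\to0$, so that $R=\kk[M\cap\NN^d]$. Order the set $S:=\deg^{-1}(\EE)$ componentwise. For $u\in S$, write $e_u\in A$ for the idempotent of the summand $\deg(u)$. By~\cite[\S2]{CQV}, the algebra $A$ has a basis of monomials $x^{v-u}\in e_vAe_u$, indexed by the $M$-orbits of pairs $u\leq v$ in $S$. This description makes sense over $K$. The arrows of $Q$ are the nontrivial monomials with no nontrivial factorisation. Thus $\widetilde Q$ is the Hasse diagram of $S$, and $Q=\widetilde Q/M$.

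An \emph{interval} is a subset $I=[u,v]$ of $S$ with $u\leq v$, and $(u,v)=I\setminus\{u,v\}$. Since $M$ contains a vector with positive coordinates, every finite subset of $S$ lies in an interval. For a field $F$ and $u<v$, set
\[
\beta^F_k([u,v]):=\dim\widetilde H_{k-2}\big((u,v);F\big).
\]
Set $\beta^F_0([u,u])=1$ and $\beta^F_k([u,u])=0$ for $k\neq0$. We omit $F$ when it is understood. The numbers $\beta_0,\beta_1,\beta_2$ do not depend on $F$, and $\beta_1$ detects the arrows of $\widetilde Q$.

\begin{definition}
A \emph{labelled complex} over $K$ is a nonnegatively graded complex $C$ of $\Lambda$-modules, with a $K$-basis of \emph{cells} that $M$ permutes freely, and an equivariant assignment of an interval $\ell(\eta)=[\tail(\eta),\head(\eta)]$ to each cell. We require that each label occurs finitely often, and that the span $C_I$ of the cells with label contained in $I$ is a subcomplex for every interval $I$.

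An \emph{augmentation} is an $M$-invariant chain map $C\to K$. We call $C$ \emph{exact} if it has an augmentation that restricts to a quasi-isomorphism $C_I\to K$ for every $I$. Writing $d\eta=\sum\varepsilon(\eta,\eta')\eta'$, we call $C$ \emph{minimal} if $\varepsilon(\eta,\eta')=0$ whenever $\ell(\eta)=\ell(\eta')$.
\end{definition}

Formula~\eqref{eqn:complex} associates to $C$ a complex $P(C)$ of projective bimodules, with one generator $[\eta]$ of degree $\head(\eta)-\tail(\eta)$ for each orbit of cells.

\begin{lemma}\label{lem:dictionary}
The complex $P(C)$ is a resolution of $A$ if and only if $C$ is exact, and it is minimal if and only if $C$ is minimal. An exact labelled complex is a free resolution of the trivial $\Lambda$-module $K$.
\end{lemma}

\begin{proof}
The map $\eta\mapsto x^{v-\head(\eta)}\otimes[\eta]\otimes x^{\tail(\eta)-u}$ identifies $C_{[u,v]}$ with the part of $e_vP(C)e_u$ of degree $v-u$. These parts span $P(C)$, and the corresponding parts of $A$ have rank one. Under this identification, graded chain maps of bimodules $P(C)\to A$ are precisely the augmentations. This proves the statement on exactness, and that on minimality is clear from~\eqref{eqn:complex}. Finally, $C$ is the directed union of the subcomplexes $C_I$.
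\end{proof}

\subsection{A CW complex for the minimal resolution}
A labelling of the cells of a CW complex $Z$ by intervals is \emph{strict} if, for each $U\subseteq S$, the cells with label contained in $U$ form a subcomplex $Z_U$. We then write $Z_{\partial I}$ for the subcomplex of cells whose label is properly contained in $I$.

\begin{proposition}\label{prop:CW}
Let $K$ be a field, or let $K=\ZZ$ and suppose that every open interval of $S$ has torsion-free integral homology. There is a CW complex $Z$ with a free cellular $M$-action and a strict equivariant labelling such that:
\begin{enumerate}
\item[(i)] the $1$-skeleton of $Z$ is $\widetilde Q$, and exactly $\beta_k(I)$ cells of dimension $k$ have label $I$;
\item[(ii)] each $Z_I$ is simply connected and $K$-acyclic;
\item[(iii)] for $I=[u,v]$ with $u<v$, the space $Z_{\partial I}$ has the same fundamental groupoid, up to equivalence, and the same $K$-homology as the suspension of $(u,v)$.
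\end{enumerate}
The cellular chain complex of $Z$ over $K$ is exact and minimal.
\end{proposition}

\begin{proof}
We attach the cells with label $I=[u,v]$ by induction on the coordinate sum of $v-u$, treating one interval in each orbit and then translating. For $u=v$ we take one vertex. Suppose that $u<v$.

We first prove (iii). The order complex of an interval is contractible, so we can build, cell by cell, a map $g\colon Z_{\partial I}\to\Ord(I)$ that sends each cell $\eta$ into $\Ord(\ell(\eta))$. We claim that for every order-convex subset $U\subsetneq I$, the restriction $Z_U\to\Ord(U)$ induces an equivalence of fundamental groupoids and an isomorphism on $K$-homology. This is trivial if $U$ is empty, and follows from (ii) if $U$ is an interval. Otherwise $U$ has distinct elements $a,b$ that are both maximal or both minimal. No interval or chain in $U$ contains both. Hence $Z_U$ is the union of $Z_{U\setminus a}$ and $Z_{U\setminus b}$ along $Z_{U\setminus\{a,b\}}$, and likewise for $\Ord(U)$. The claim follows by induction on the size of $U$, using the Mayer--Vietoris sequence and van Kampen's theorem for groupoids. The same gluing argument applies to
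\[
g\colon Z_{\partial I}=Z_{I\setminus u}\cup Z_{I\setminus v}\longrightarrow\Ord(I\setminus u)\cup\Ord(I\setminus v).
\]
The target is the suspension of $(u,v)$, which gives (iii).

If $(u,v)$ is empty, we attach one edge. Otherwise $Z_{\partial I}$ is connected, and its fundamental group is free of rank $\beta_2(I)$. Attach $2$-cells along a free basis. The resulting finite complex $Y$ is simply connected, and its homology in degrees at least two is unchanged.

Now let $j\geq2$ be least with $H_j(Y;K)\neq0$. For $K=\ZZ$, this group is free and consists of spherical classes by the Hurewicz theorem. If $K$ is a field, the lower reduced integral homology groups are finite of order invertible in $K$, so Serre's Hurewicz theorem modulo this class of groups shows that spherical classes span $H_j(Y;K)$. In either case, attach $(j+1)$-cells along cellular maps representing a basis. This kills $H_j(Y;K)$ and changes no other $K$-homology group. After finitely many steps we obtain $Z_I$ satisfying (i) and (ii).

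Exactness follows from (ii). The number of $k$-cells in $(Z_I,Z_{\partial I})$ equals the rank of $H_k(Z_I,Z_{\partial I};K)$ for all $k$, so the relative differential vanishes. This is minimality.
\end{proof}

Thus the $\beta_k(I)$ are the graded Betti numbers of $A$, as is familiar for incidence algebras~\cite{Cibils,FH}. By the universal coefficient theorem, $\EE$ is torsion-free precisely when the hypothesis for $K=\ZZ$ holds. The suspension in (iii) goes back to Walker's work on posets of intervals~\cite{Walker}. It is what makes the fundamental group free; for monomial ideals, the minimal resolution need not be supported on any CW complex~\cite{Velasco}.

\section{Duality for noncommutative crepant resolutions}\label{sec:duality}

This section expresses the Calabi--Yau property in terms of labels, and uses it to determine the minimal labelled complex of a toric NCCR as a complex of $\Lambda$-modules.

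\subsection{The dual complex}
From now on $X$ is Gorenstein, so $z:=(1,\dots,1)$ lies in $M$ and $\omega_R=R(-z)$. Call an interval $[u,v]$ \emph{small} if $v\leq u+z$. The formula
\[
\tau[u,v]:=[v,u+z]
\]
defines an inclusion-reversing bijection on small intervals, and $\tau^2$ is translation by $z$.

Let $C$ be a labelled complex in degrees $0,\dots,n$ with small labels; it has finite rank over $\Lambda$. The \emph{dual complex} $C^*$ has a cell $\eta^*$ of dimension $n-\dim\eta$ and label $\tau\ell(\eta)$ for each cell $\eta$ of $C$, and its differential is the transpose of that of $C$. If $C$ is a free resolution of $K$ over $\Lambda$, then so is $C^*$. Indeed, $C$ is then homotopy equivalent to the Koszul resolution of $K$, which is self-dual.

\begin{proposition}\label{prop:duality}
Over a field, the following are equivalent:
\begin{enumerate}
\item[(a)] $A$ is an NCCR;
\item[(b)] every interval with a nonzero Betti number is small, and $\sum_k\beta_k([u,u+z])=1$ for all $u\in S$.
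\end{enumerate}
In this case $\beta_k(I)=\beta_{n-k}(\tau I)$ for every small $I$, and the dual of a minimal exact labelled complex is minimal and exact.
\end{proposition}

\begin{proof}
Let $C$ be minimal and exact. Tensoring $P(C)$ over $A$ with the simple module at $\deg(u)$ gives the minimal resolution of that module. It has one summand $Ae_{\head(\eta)}$, generated in degree $\head(\eta)-u$, for each cell $\eta$ with tail $u$. It follows that $A$ has finite global dimension if and only if $C$ is bounded.

Assume (a). We recall why $A$ is Calabi--Yau, keeping track of the grading. The trace form gives a graded bimodule isomorphism $A\cong\Hom_R(A,R)$, because both sides are reflexive and $A$ is a matrix algebra in codimension one. Put $A^e=A\otimes A^{\mathrm{op}}$ and $T=R\otimes R$. Since $A^e$ is maximal Cohen--Macaulay over the Gorenstein ring $T$, we have $A^e\cong\RHom_T(A^e,T)$. Moreover, $\RHom_T(R,\omega_T)\cong\omega_R[-n]$ and $\omega_T=T(-2z)$. Adjunction gives
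\[
\RHom_{A^e}(A,A^e)\cong\RHom_T(A,T)\cong\RHom_R\big(A,R(z)\big)[-n]\cong A(z)[-n].
\]
Hence $P(C)$ has length $n$, and its $A^e$-dual, suitably shifted, is another minimal resolution of $A$. A $k$-cell with label $[u,v]$ contributes to the latter the summand $Ae_u\otimes e_vA$, in homological degree $n-k$ and with generator in degree $u+z-v$. By uniqueness of minimal resolutions this degree is nonnegative. Thus all labels are small, and the shifted dual is $P(C^*)$. This proves (b) and the final statements.

Assume (b). There are finitely many orbits of small intervals, so $C$ is bounded. It remains to show that $A$ is Cohen--Macaulay. Let $\mathfrak m$ be the graded maximal ideal of $R$, and let $L(a)$ be the part of $H^*_{\mathfrak m}(\kk[x_1,\dots,x_d])$ in degree $a\in\ZZ^d$. Then $H^*_{\mathfrak m}(Ae_v)=\bigoplus_{w\in S}L(w-v)$. As $A$ is finite over $R$, these groups vanish when the coordinate sum of $w-v$ is large.

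We claim that $L(w-v)=0$ unless $w\leq v-z$. If not, choose a counterexample $v,w\in S$ with the largest coordinate sum of $w-v$, and put $u=v-z$. Take local cohomology, in degree $w-u$, of the resolution of the simple module at $\deg(u)$. The simple module contributes nothing because $w\neq u$. A cell with head $v'$ contributes $L(w-v')$, and $v'\leq v$. This vanishes for $v'<v$ by maximality, while $v'=v$ occurs exactly once. Therefore $L(w-v)=0$, a contradiction.

Finally, local cohomology is computed by a complex whose $i$th term is the sum of the localisations at the $i$-dimensional faces of the cone of $R$~\cite[Theorem~6.2.5]{BH}. A monomial whose exponents are all negative occurs only in the $n$th term. By the claim, $H^i_{\mathfrak m}(A)=0$ for $i<n$.
\end{proof}

In particular, being an NCCR depends only on the characteristic, and a torsion-free collection that defines an NCCR over one field does so over all fields. We can therefore treat parts (i) and (ii) of Theorem~\ref{thm:main} together, under the following hypothesis:
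\begin{equation}\label{eqn:hyp}
\begin{array}{l}
\text{either $K=\FF_p$, and $\EE$ defines an NCCR in characteristic $p$;}\\
\text{or $K=\ZZ$, and $\EE$ is torsion-free and defines an NCCR.}
\end{array}
\end{equation}

\begin{corollary}\label{cor:ends}
Assume \eqref{eqn:hyp} and $n\geq4$, and let $C$ be the chain complex from Proposition~\ref{prop:CW}. Then $C^*$ is minimal and exact. After rescaling cells by units of $K$, both $C$ and $C^*$ coincide in degrees $0$ and $1$ with the chain complex of $\widetilde Q$.
\end{corollary}

\begin{proof}
Only the case $K=\ZZ$ of the first statement needs proof. The complex $C^*$ resolves $\ZZ$ over $\Lambda$, which provides an augmentation. Over any field $F$ this is the only nonzero augmentation up to a scalar, so $C^*_I\otimes F\to F$ is a quasi-isomorphism by Proposition~\ref{prop:duality}. As $C^*_I$ has finite rank, $C^*_I\to\ZZ$ is a quasi-isomorphism.

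By duality of the Betti numbers, the $0$-cells and $1$-cells of $C^*$ correspond to the vertices and arrows of $\widetilde Q$, and no other cells have these labels. Exactness on these labels shows that each $0$-cell has unit augmentation, which we rescale to $1$, and then that the boundary of each $1$-cell is a unit multiple of the difference of its endpoints. These rescalings affect $C$ only in degrees $n-1$ and $n$.
\end{proof}

\subsection{A splitting lemma}
The next result is a labelled analogue of the splitting of homology under a degree one map of Poincar\'e complexes~\cite[Lemma~2.2]{Wall}. Its proof applies to labels in any finite union of $M$-cosets in a lattice $\ZZ^{d'}\supseteq M$ in which $z=(1,\dots,1)$.

\begin{lemma}\label{lem:split}
Let $C$ and $D$ be labelled complexes in degrees $0,\dots,n$ with small labels. Suppose that $C$ is minimal, that $C$ and $C^*$ are exact, and that $D$ is a free resolution of $K$ over $\Lambda$. Then $C$ is a direct summand of $D$ as a complex of $\Lambda$-modules.
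\end{lemma}

\begin{proof}
Since $C$ is exact, induction on dimension gives an equivariant chain map $\alpha\colon D\to C$ that preserves augmentations and sends each $D_I$ into $C_I$. In the same way we obtain $\gamma\colon D^*\to C^*$. Both are homotopy equivalences over $\Lambda$. As $\tau$ reverses inclusion, the transpose $\gamma^*\colon C\to D$ sends each $C_I$ into $D_I$. The composite $\psi=\alpha\gamma^*$ acts on $H_0(C)=K$ by a unit, so it is a quasi-isomorphism on every $C_I$.

We show by induction that $\psi$ is bijective on $C_I$. Let $C_{\partial I}=\sum_{I'\subsetneq I}C_{I'}$. By induction $\psi$ is surjective on this free $K$-module of finite rank, hence bijective. It therefore induces a quasi-isomorphism on $C_I/C_{\partial I}$. This quotient has zero differential, so $\psi$ is bijective on it, and hence on $C_I$. Thus $\psi$ is an automorphism of $C$.
\end{proof}

A \emph{trivial} complex is a complex $\Lambda\xrightarrow{1}\Lambda$ in two consecutive degrees.

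\begin{proposition}\label{prop:koszul}
Assume \eqref{eqn:hyp}. As a complex of $\Lambda$-modules, the chain complex $C$ from Proposition~\ref{prop:CW} is the direct sum of the Koszul resolution of $K$ and finitely many trivial complexes.
\end{proposition}

\begin{proof}
Choose $n$ coordinates of $\ZZ^d$ that are linearly independent on $M$. Projection to these coordinates embeds $M$ in $\ZZ^n$ with finite index, and relabels the cells of $C$ by small intervals of $\ZZ^n$.

Let $B$ be the chain complex of the decomposition of $\RR^n$ into unit cubes, each face being labelled by the interval of its vertices. This is the complex used for skew group algebras in~\cite[\S4]{CQV}. It is minimal, and it is exact because boxes are contractible. Translation by $z/2$ identifies the dual decomposition with the original one, so $B^*\cong B$ as labelled complexes. By Lemma~\ref{lem:split}, $B$ is a direct summand of $C$.

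Now $B$ is the Koszul complex on $t_1-1,\dots,t_n-1$ over $K[\ZZ^n]$. Up to isomorphism it does not depend on the basis $t_1,\dots,t_n$ of $\ZZ^n$, since an elementary change of basis changes this sequence by an invertible matrix. Choose the basis so that $M$ is generated by powers $t_1^{m_1},\dots,t_n^{m_n}$. Over $K[t^{\pm m}]$, the Koszul complex on $t^m-1$ is a summand of the complex $t-1\colon K[t^{\pm1}]\to K[t^{\pm1}]$: subdivide a circle into $m$ edges, and then collapse all but one. Taking tensor products, we find that the Koszul resolution over $\Lambda$ is a summand of $B$, and hence of $C$.

Its complement is a bounded acyclic complex of finitely generated projective modules, so it is a sum of complexes $N\xrightarrow{1}N$ with $N$ projective. By Swan~\cite{Swan}, finitely generated projective modules over a Laurent polynomial ring over a field or $\ZZ$ are free.
\end{proof}

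\section{The toric cell complex}\label{sec:torus}

This section constructs the decomposition of $\TT^n$ and then examines the obstruction in characteristic zero. The realisation of changes of basis by handle slides is classical, see Milnor~\cite[\S7]{Milnor} and Sharko~\cite{Sharko}. Proposition~\ref{prop:koszul} ensures that we never have to cancel a handle, so the argument also applies in dimensions four and five.

\subsection{Sliding handles}
We use two further results. First, Suslin~\cite[\S7]{Suslin} proved that if $\Lambda$ is a Laurent polynomial ring over a field or $\ZZ$, then $\SL_r(\Lambda)$ is generated by elementary matrices for all $r\geq3$. Second, for a Morse--Smale gradient on a closed manifold whose metric is standard near the critical points, the descending manifolds form a CW decomposition whose incidence numbers count flow lines~\cite[\S3]{Qin}. Thus a smooth handle decomposition, ordered by index, gives a CW decomposition with the same based chain complex on the universal cover.

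\begin{theorem}\label{thm:torus}
Assume \eqref{eqn:hyp} and $n\geq4$. There is a CW decomposition of $\TT^n$ with $1$-skeleton $Q$ whose lifted cells can be labelled so that their chain complex over $K$ is minimal and exact.
\end{theorem}

\begin{proof}
Let $C$ be as in Corollary~\ref{cor:ends}. For a handle decomposition of $\TT^n$, write $D$ for the chain complex over $K$ of its lift to $M\otimes\RR$. For the product decomposition, $D$ is the Koszul resolution. Introducing a cancelling pair of handles adds a trivial complex, so by Proposition~\ref{prop:koszul} we may assume that $D\cong C$ as complexes of $\Lambda$-modules. Handle slides preserve this property. We use them to make the bases correspond.

\smallskip
\emph{Step 1: the two ends.} The cores of the $0$- and $1$-handles form a graph with $|Q_0|$ vertices and $|Q_1|$ edges, equipped with a connected $M$-cover. Any two such graphs with covers are related by sliding ends of edges along other edges. Indeed, sliding along a spanning tree turns the graph into a rose with $g=|Q_1|-|Q_0|+1$ petals, together with $|Q_0|-1$ pendant edges. The petals define a generating $g$-tuple of $M$. Sliding, reorienting and reordering the petals performs the elementary operations on this tuple, and these act transitively on generating $g$-tuples by the Euclidean algorithm.

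We may therefore slide $1$-handles until the core graph is $Q$, with cover $\widetilde Q$. Do the same for the dual handle decomposition, whose chain complex is $D^*$ for suitable orientations. This involves only handles of index $n-1$ and $n$. By Corollary~\ref{cor:ends}, we may now identify $D$ with $C$ in degrees $0$ and $1$, and $D^*$ with $C^*$ in degrees $0$ and $1$.

\smallskip
\emph{Step 2: adjusting the isomorphism.} Let $\phi\colon D\to C$ be an isomorphism. It acts on $H_0=K$ by a unit $\lambda$. Since $C$ is a resolution, there are $\Lambda$-linear maps $h_0\colon D_0\to C_1$ and $h_1\colon D_1\to C_2$ such that $\phi'=\phi+dh+hd$ is multiplication by $\lambda$ in degrees $0$ and $1$. The map $\phi'$ agrees with $\phi$ in degrees at least three. It is thus a quasi-isomorphism that is bijective outside degree two, so it is bijective in degree two as well.

Apply the same argument to the transpose of $\phi'$. This alters $\phi'$ only in degrees at least $n-2\geq2$. We obtain an isomorphism $\phi\colon D\to C$ that is multiplication by a unit of $K$ in each of the degrees $0,1,n-1,n$.

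\smallskip
\emph{Step 3: the middle degrees.} Let $2\leq k\leq n-2$, and consider the level set just below the $k$-handles. The torus is obtained from a collar of this level set by attaching handles of index at least two on both sides. Hence the level set is connected, and its fundamental group surjects onto $M$. The attaching spheres of the $k$-handles have codimension $n-k\geq2$ in it, so paths can be chosen to avoid them. Sliding one $k$-handle over another can therefore replace a basis element $\xi$ of $D_k$ by $\xi\pm m\xi'$, for any other basis element $\xi'$, any $m\in M$ and either sign. The bases in other degrees do not change.

The elements $\pm m$ generate $\Lambda$ additively, so slides realise every elementary matrix. The rank of $D_k$ is at least $\binom nk\geq6$, and the units of $\Lambda$ are the products of units of $K$ with elements of $M$. By Suslin's theorem, we can slide $k$-handles until $\phi$ sends each lifted $k$-handle to a $K^\times$-multiple of a cell of $C$.

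Having done this for every $k$, give each lifted handle the label of the corresponding cell. The associated CW decomposition has the required properties.
\end{proof}

By Lemma~\ref{lem:dictionary} and extension of scalars, Theorem~\ref{thm:torus} proves Theorem~\ref{thm:main}(i) and the first statement of Theorem~\ref{thm:main}(ii).

\subsection{Characteristic zero}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
Proposition~\ref{prop:duality} applies over every field, so $\beta_k(I)$ is independent of the field for $k\leq2$ and for $k\geq n-2$. If $n\leq6$ then at most one value of $k$ remains. It is determined by the Euler characteristic $\sum_k(-1)^k\beta_k(I)$, so $\EE$ is torsion-free.

For the second statement, sufficiency follows from Theorem~\ref{thm:torus}. Conversely, let $\Delta\simeq\TT^n$ support the minimal resolution in characteristic zero. The integral chain complex of its universal cover is then a labelled complex in degrees $0,\dots,n$, with $\beta^\QQ_k(I)$ cells of dimension $k$ and label $I$. In particular, its labels are small. Since the cover is contractible, the reduction $D$ modulo a prime $p$ is a free resolution of $\FF_p$. By Lemma~\ref{lem:split}, the minimal exact complex over $\FF_p$ is a summand of $D$. Summing over orbits of intervals gives $\sum_I\beta_k^{\FF_p}(I)\leq\sum_I\beta_k^\QQ(I)$. The reverse inequality holds term by term, so all terms are equal.
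\end{proof}

The following example shows that torsion does occur. It uses Lawrence toric varieties, whose NCCRs belong to the quasi-symmetric family of \v Spenko--Van den Bergh~\cite{SVdB}, and a polytope of the kind used by Bosio--Meersseman~\cite{BM} to produce torsion in moment-angle manifolds.

\begin{example}\label{exa:torsion}
Place each $p=(a,b)\in\ZZ^2$ at the point $(y,s)=(a-b,a+b)$ of the plane. Tile the plane by the bricks $[y-\frac12,y+\frac12]\times[s,s+2]$, labelled by $[p,p+(1,1)]$. Label the bottom edge of this brick, and both of its endpoints, by $[p,p]$. A vertical edge of length one joins vertices labelled $[p,p]$ and $[q,q]$ with $p<q$; label it by $[p,q]$. This labelling is strict. The union of the cells with label in a given interval projects onto a segment of the $y$-axis, and the fibres are segments or points.

Let $L\subset\ZZ^m$ be a lattice on which no coordinate vanishes identically. Let $V$ be a translate of $L\otimes\RR$ that is transverse to all faces of the cubes $\alpha+[-\frac12,\frac12]^m$, for $\alpha\in\ZZ^m$. Set
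\[
M=\{(a,b)\in\ZZ^{2m}\mid a-b\in L\},\qquad
S=\{(a,b)\in\ZZ^{2m}\mid V\text{ meets the cube centred at }a-b\}.
\]
Each coordinate of $\ZZ^{2m}$ takes the value one on $M$, and vanishes on an element of $M$ whose other coordinates are positive. Hence these data arise from a collection $\EE$ on a Gorenstein toric variety of dimension $n=m+\dim V$.

In the product of $m$ tiled planes, the condition $y\in V$ cuts out a polyhedral complex $Y$, strictly labelled by small intervals of $S$. Each $Y_I$ projects onto a nonempty convex subset of $V$ with convex fibres, so it is acyclic by the Vietoris--Begle theorem. Thus $Y$ defines a resolution of $A$. Tensoring it on both sides with the degree zero part of $A$ shows that $\beta_k(I)=\dim H_k(Y_I,Y_{\partial I})$.

Fix $u\in S$, and let $\Pi$ be the intersection of $V$ with the corresponding cube. Let $F_j\subset\Pi$ be the part lying on the two facets of the cube normal to the $j$th axis. For $J\subseteq\{1,\dots,m\}$, let $z_J$ equal $(1,1)$ in the factors indexed by $J$ and zero elsewhere. The open cells with label $[u,u+z_J]$ have union $(\Pi\setminus\bigcup_{j\in J}F_j)\times(0,2)^J$. For $z_J=z$ this is a single open cell, so Proposition~\ref{prop:duality} shows that $\EE$ defines an NCCR over every field. In general,
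\[
\beta_k([u,u+z_J])=\dim\widetilde H_{k-|J|-1}\Big(\bigcup_{j\in J}F_j\Big).
\]

Now perform stellar subdivisions of the boundary of the $5$-simplex at the ten triangles missing from the six-vertex triangulation of $\RR P^2$. The dual simple polytope has sixteen facets, and the six original facets have nerve $\RR P^2$. Realise this polytope as $\Pi$ by setting $y_j=\delta f_j-\frac12$, where the $f_j\geq0$ are rational facet inequalities and $\delta>0$ is small. A small generic translation of $V$ achieves transversality without changing the combinatorial type. We obtain a toric NCCR of dimension $21$ that is not torsion-free. By Theorem~\ref{thm:main}, its minimal resolution is supported on $\TT^{21}$ in every positive characteristic, but not in characteristic zero.
\end{example}

\section{Toric fourfolds}\label{sec:four}

This section shows that torsion cannot occur in dimension four, and that consistency then forces the cells to be embedded balls. Throughout, $A$ is a toric NCCR of dimension $n=4$ over $\kk$.

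\subsection{Absence of torsion}
The following result completes the proof of Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:torsionfree}
The collection $\EE$ is torsion-free.
\end{proposition}

\begin{proof}
Fix $u\in S$ and put $B=(u,u+z)$. By Proposition~\ref{prop:duality}, $B$ has the $\kk$-homology of a $2$-sphere, and $(u,v)$ is $\kk$-acyclic when $[u,v]$ is not small. We prove by induction on $v>u$ that $(u,v)$ has torsion-free homology; it is then $\ZZ$-acyclic when $[u,v]$ is not small. We build $(u,v)$ by adding its elements in increasing order. Adding $w$ attaches a cone along $(u,w)$.

\smallskip
\emph{Case 1: $v<u+z$.} We show that $(u,v)$ is homotopy equivalent to a graph. For $w\in(u,v)$, the interval $[w,u+z]$ is not an arrow, so $\beta_3([u,w])=0$. By induction $(u,w)$ is homotopy equivalent to a graph with no cycles, and hence to a finite set. Attaching cones along finite sets produces a graph.

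\smallskip
\emph{Case 2: $v=u+z$, or $v$ is incomparable with $u+z$.} Each cone is attached along a graph, up to homotopy, or along a $\ZZ$-acyclic space. Thus the homology of $(u,v)$ over any field vanishes above degree two, and it suffices to show that $H_1((u,v);\ZZ)=0$. The Euler characteristic $\chi$ of $(u,v)$ is $2$ if $v=u+z$, and $1$ otherwise. If $H_1\neq0$, there is a connected finite cover of degree $e\geq2$. The corresponding local system $\cL$ of $\kk$-vector spaces satisfies
\begin{equation}\label{eqn:euler}
\dim H^2((u,v);\cL)\geq e\chi-1\geq\chi,
\end{equation}
provided that its higher cohomology vanishes. We now compute this cohomology.

Regard $\cL$ as a covariant functor on $(u,v)$, and extend it by zero to all $w>u$. Let $C$ be minimal and exact over $\kk$. For $w>u$, the cells with tail $u$ and head at most $w$ span an acyclic subquotient of $C$, namely a graded piece of the resolution of a simple module. Hence the cells of positive dimension with tail $u$ give a projective resolution of the constant functor on $\{w\mid w>u\}$, in which $\eta$ corresponds to the functor represented by $\head(\eta)$. It follows that $H^*((u,v);\cL)$ is computed by a complex whose $j$th term is
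\[
\bigoplus_{\tail(\eta)=u,\ \dim\eta=j+1}\cL(\head(\eta)).
\]
The only $4$-cell with tail $u$ has head $u+z\notin(u,v)$. So the cohomology vanishes above degree two, and $H^2$ is the cokernel of the map from the $2$-cells to the $3$-cells. The duals of these cells are the $2$-cells and $1$-cells of $C^*$ with head $u+z$. Since $C^*$ is exact, they give a projective presentation of the constant contravariant functor on $B$. Tensoring with $\cL$, we obtain
\[
H^2((u,v);\cL)\cong\colim_B\cL.
\]

If $v=u+z$, this colimit has dimension one because the cover is connected. Otherwise $B\not\subseteq(u,v)$: if it were contained there, then $(u,v)$ would be obtained from $B$ by attaching cones along acyclic spaces, and would not be $\kk$-acyclic. As $B$ is connected, each element of $B\cap(u,v)$ is joined to an element outside $(u,v)$ by a zigzag in $B$. The functor $\cL$ is invertible on each step until the zigzag first leaves $(u,v)$, and that step goes upwards to the zero space. Hence the colimit is zero. In both situations its dimension is $\chi-1$, contradicting~\eqref{eqn:euler}.

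\smallskip
\emph{Case 3: $v>u+z$.} Here $(u,v)$ is obtained from the cone $B\cup\{u+z\}$ by attaching cones along $\ZZ$-acyclic spaces, so it is $\ZZ$-acyclic.
\end{proof}

\subsection{Consistent fourfolds}
Recall that $A$ is \emph{consistent} if its ideal of relations is generated by the superpotential relations~\cite[\S1, \S3]{CQV}. We need only one property of these relations. Each has the form $p^+-p^-$, where $p^\pm$ are the only paths with their head, tail and monomial, and where $p^\pm$ share neither their first nor their last arrow. The lifts of $p^\pm$ then share no interior vertex, since otherwise there would be four such paths.

Call an interval a \emph{polygon} if it has exactly two maximal chains, its \emph{sides}, and these meet only at their ends. A \emph{flip} changes a path in $\widetilde Q$ by replacing one side of a polygon with the other. Consistency implies that any two maximal chains of an interval $[u,v]$ are related by flips. A flip across a proper subinterval preserves an interior vertex of the chain. Hence, if $(u,v)$ is disconnected, then $[u,v]$ is itself a polygon.

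\begin{proof}[Proof of Theorem~\ref{thm:four}]
Let $\cB$ be the set of intervals with a nonzero Betti number, ordered by inclusion; compare the Betti posets of rigid monomial ideals~\cite{CM}. By consistency and duality, $\cB$ consists of the vertices, the arrows, the polygons, and the images under $\tau$ of the arrows and vertices. Each $I\in\cB$ has total Betti number one, in a degree that we denote by $\dim I$. If $I'\subsetneq I$ then $\dim I'<\dim I$. This is clear for $\dim I\leq2$, follows on applying $\tau$ for $\dim I'\geq2$, and is trivial otherwise.

By Proposition~\ref{prop:torsionfree}, we may take the complex $Z$ of Proposition~\ref{prop:CW} for $K=\ZZ$, with chain complex $C$. Identify its cells with the elements of $\cB$. The boundary $dI$ of a cell of positive dimension generates the top reduced homology of $Z_{\partial I}$. Thus, up to orientations, $C$ does not depend on the choice of attaching maps. In both $C$ and $C^*$, exactness shows that the boundary of a polygon is, up to sign, the difference of its sides. Together with Corollary~\ref{cor:ends}, this gives
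\begin{equation}\label{eqn:incidence}
\varepsilon(I,I')=\pm1\quad\text{whenever $I'\subset I$ and $\dim I'=\dim I-1$.}
\end{equation}
We show by induction on dimension that $Z_{\partial I}$ is a sphere, so that we may attach $I$ by a homeomorphism. This is clear for $\dim I\leq2$.

\smallskip
\emph{Cells of dimension three.} Let $I=[u,v]$, where $[v,u+z]$ is an arrow. Let $G$ be the graph whose vertices are the maximal chains of $I$ and whose edges are the flips. If $[u',v']\subset I$ is a polygon, then so is $[v',u'+z]$. Its proper subintervals $[v',v]$ and $[u+z,u'+z]$ are chains, so $[u',v']$ gives exactly one edge of $G$. Thus the edges of $G$ correspond bijectively to the polygons in $I$.

By consistency, $G$ is connected. So is the subgraph $G_a$ induced on the chains through any given arrow $a$ of $I$. The polygons containing $a$ are the edges of $G$ with exactly one end in $G_a$. Suppose that $G$ has a leaf $p$, and choose an arrow $a$ of $p$ that is removed by its only flip. Then $G_a=\{p\}$, so $a$ lies in exactly one polygon of $I$. By~\eqref{eqn:incidence}, this contradicts $d^2I=0$. Since $dI\neq0$, the graph $G$ has an edge, and therefore contains a cycle. Any cycle in $G$ gives a nonzero $2$-cycle in $Z_{\partial I}$. This is a multiple of $dI$, so it involves every polygon. Hence $G$ is a circle.

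No arrow lies on every maximal chain, as otherwise $(u,v)$ would be a cone. So each $G_a$ is a proper arc of $G$, and each arrow of $I$ lies in exactly two polygons of $I$. It follows that $Z_{\partial I}$ is obtained from a closed surface by identifying vertices. This surface is connected, because the restriction of $dI$ to any component is a cycle. Its Euler characteristic is at least $\chi(Z_{\partial I})=2$. It is therefore a sphere, and no vertices are identified.

\smallskip
\emph{Cells of dimension four.} Let $I=[u,u+z]$. The complex $Y=Z_{\partial I}$ is now regular. By Proposition~\ref{prop:CW}(iii), it is simply connected and has the homology of $S^3$. The link in $Y$ of a cell $I'$ is the order complex of the open interval between $I'$ and $I$ in $\cB$. If $\dim I'\geq1$, then $\tau$ identifies this with the link of the vertex $\tau I$ in the boundary of the cell $\tau I'$, which has dimension at most three. This link is a sphere. Hence $Y$ is a $3$-manifold away from its vertices, and the link $L_w$ of each vertex $w$ is a closed surface.

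The complement of the vertices in $Y$ is connected, again because the restriction of $dI$ to any component is a cycle. As $H_1(Y)=0$, each $L_w$ is then connected. The Euler characteristic of a compact $3$-manifold is half that of its boundary, so
\[
0=\chi(Y)=\sum_w\big(1-\tfrac12\chi(L_w)\big).
\]
Every term is nonnegative, and hence every $L_w$ is a sphere. Thus $Y$ is a closed simply connected $3$-manifold, and so $Y\cong S^3$ by Perelman's theorem~\cite{MT}.

\smallskip
\emph{The torus.} We have shown that $Z$ can be chosen regular, with face poset $\cB$. In its barycentric subdivision, the link of $I$ is the join of $\Ord(\cB_{<I})$ and $\Ord(\cB_{>I})\cong\Ord(\cB_{<\tau I})$. This is a $3$-sphere, so $Z$ is a $4$-manifold. It is contractible, being the directed union of the contractible complexes $Z_I$. Therefore $\Delta=Z/M$ is a closed aspherical $4$-manifold with fundamental group $M\cong\ZZ^4$. By Freedman--Quinn~\cite[\S11.5]{FQ}, a homotopy equivalence between closed aspherical $4$-manifolds with polycyclic fundamental group is homotopic to a homeomorphism. Hence $\Delta\cong\TT^4$, compatibly with the identification of fundamental groups. Finally, $\tau^2$ is a translation in $M$, so $\tau$ induces the required involution.
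\end{proof}

Theorem~\ref{thm:four} applies in particular to the fourfold of~\cite[\S6.1]{CQV}. Its proof relies on the fact that $\tau$ sends polygons to polygons, which is special to dimension four. We leave the next case open.

\begin{question}
Is the minimal resolution of every consistent toric NCCR of dimension five supported on a decomposition of $\TT^5$ whose universal cover is a regular cell complex?
\end{question}

\end{document}
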